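\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\dist}[2]{\mathsf{d}(#1,#2)}
\newcommand{\ipco}[1]{\mathit{ipco}(#1)}
\newcommand{\sipco}[1]{\mathit{sipco}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{Isometric path complexity of graphs: a short proof with smaller bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has \emph{isometric path complexity} at most $k$ if it has a vertex $r$ such that each shortest path is covered by $k$ shortest paths starting at $r$. Chakraborty, Chalopin, Foucaud and Vax\`es bounded this parameter by $4\delta+3$ on $\delta$-hyperbolic graphs, by $71$ on (theta, pyramid, prism)-free graphs, and by $95$ on outerstring graphs.

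We give a short proof of their theorem, which lowers the three bounds to $4\delta+2$, $44$ and $44$ and works for every choice of $r$. For the last two classes, the main step is to layer the graph by distance from the path to be covered. This shows that two balls of radius $5$ separate the path from $r$, and the triangle inequality then gives the cover.

\medskip\noindent\textbf{Keywords: Isometric path complexity, Shortest paths, Hyperbolicity, 3-path configurations, Outerstring graphs}
\end{abstract}

\section{Introduction}

The shortest paths that start at one fixed vertex are easy to handle, since a single breadth-first search describes all of them. Isometric path complexity measures how many such paths are needed to cover an arbitrary shortest path. Chakraborty, Chalopin, Foucaud and Vax\`es~\cite{CCFV} proved that it is bounded on three classes, coming from metric, structural and geometric graph theory. In this paper, we give a simpler proof of their theorem.

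\smallskip
\noindent\textbf{Isometric path complexity.} All graphs are finite and simple. A path is \emph{isometric} if no path with the same endpoints is shorter, and \emph{$r$-rooted} if $r$ is one of its endpoints.

\begin{definition}[\cite{CCFV}]
For a vertex $r$ of a connected graph $G$, let $\ipco{r,G}$ be the least $k$ such that the vertex set of each isometric path of $G$ is contained in a union of $k$ isometric $r$-rooted paths. The \emph{isometric path complexity} and the \emph{strong isometric path complexity} of $G$ are
\[
\ipco{G}=\min_{r}\ipco{r,G}\qquad\text{and}\qquad \sipco{G}=\max_{r}\ipco{r,G}.
\]
\end{definition}

The motivation comes from \textsc{Isometric Path Cover}, the problem of covering $V(G)$ with as few isometric paths as possible. This problem has a polynomial-time $c$-approximation algorithm on graphs with $\ipco{G}\le c$~\cite{CCFV,CDD}. The three classes are the following.

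\smallskip
\noindent\textbf{$\delta$-hyperbolic graphs:} Four vertices can be split into two pairs in three ways, and each split gives a sum of two distances. A graph is \emph{$\delta$-hyperbolic}~\cite{Gromov} if the largest of the three sums never exceeds the second largest by more than $2\delta$.

\smallskip
\noindent\textbf{(theta, pyramid, prism)-free graphs:} Consider a graph formed by three paths $a_i\ldots b_i$, $i\in\{1,2,3\}$, where $a_1,a_2,a_3$ either coincide or form a triangle, and the same holds for $b_1,b_2,b_3$. The paths are otherwise disjoint, and there are no further edges. For an integer $t\geq 1$, this graph is
\begin{itemize}[noitemsep]
\item a \emph{$t$-theta} if both triples coincide and all three paths have length at least $t+1$;
\item a \emph{$t$-pyramid} if exactly one triple is a triangle, all three paths have length at least $t$, and at most one has length exactly $t$;
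\item a \emph{$t$-prism} if both triples are triangles and all three paths have length at least $t$.
\end{itemize}
A graph with no such induced subgraph is \emph{($t$-theta, $t$-pyramid, $t$-prism)-free}. For $t=1$ the prefix is dropped.

\smallskip
\noindent\textbf{Outerstring graphs:} These are the intersection graphs of curves that lie in a closed half-plane and each have an endpoint on its boundary line~\cite{Kratochvil}.

\subsection*{Our contributions}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph.
\begin{enumerate}[label=(\alph*)]
\item\label{it:hyp} If $G$ is $\delta$-hyperbolic, then $\sipco{G}\le 4\delta+2$.
\item\label{it:3pc} If $G$ is ($t$-theta, $t$-pyramid, $t$-prism)-free, then $\sipco{G}\le 8t+36$. In particular, $\sipco{G}\le 44$ if $G$ is (theta, pyramid, prism)-free.
\item\label{it:outer} If $G$ is outerstring, then $\sipco{G}\le 44$.
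\end{enumerate}
\end{theorem}

As $\ipco{G}\le\sipco{G}$, this implies the main theorem of~\cite{CCFV}, where the corresponding bounds are $4\delta+3$, $8t+63$, $71$ and $95$.

The proof in~\cite{CCFV} first uses Dilworth's theorem to turn the problem into one about antichains. Given an isometric path $P$ with a large antichain, it follows three shortest paths from $P$ to the root $r$. It trims them against $P$ and against each other, tracking the antichain through five claims, until they form an induced subgraph called a fat turtle. Chakraborty and Foucaud~\cite{CF} later extended boundedness to graphs that exclude a fan, or $K_{2,s}$, as a $K$-fat minor. That result is more general, but its bound for $K_{2,s}$ is $(48K+5)s-1$ (see~\cite{CV}), which for $s=3$ is above the constants of~\cite{CCFV}.

Our simplification is to measure distance from $P$ rather than from $r$. A path that moves straight away from $P$ has no unwanted edges to $P$ or to the more distant part of the graph, so nothing needs to be trimmed. A maximal family of such paths gives two small balls that separate $r$ from $P$, and from these we write down the cover directly (Lemma~\ref{lem:main}). Antichains and Dilworth's theorem are not used. The only result we quote is the nonplanarity of $K_{3,3}$, in the form of Proposition~\ref{prp:k33}.

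Several ingredients have earlier sources. The two balls are modelled on work of Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{CDNRV}, who layer a graph around a vertex and split each cluster into at most two bounded parts when a metric $K_{2,3}$-minor is excluded. Lemma~\ref{lem:tripod} and the case $t=1$ of Lemma~\ref{lem:3pc} are known, see~\cite[Lemmas~2.1 and~2.3]{CHKTW}, and we include their proofs. The idea of using the ground of an outerstring representation as a vertex of $K_{3,3}$ is taken from~\cite{CCFV}, where it is carried out through results of~\cite{BBD,Kratochvil}. Our proof of~\ref{it:hyp} is a direct form of the four-point argument in~\cite{CCFV}.

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} fixes notation and describes the sets from which our covers are built. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclu} has closing remarks.

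\section{Definitions and preliminary observations}\label{sec:prelim}

The \emph{length} of a path is its number of edges. We write $\dist{u}{v}$ for the distance between $u$ and $v$ in $G$, and $\dist{u}{P}$ for the distance from $u$ to a nearest vertex of $P$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two vertex sets, or paths, are \emph{anticomplete} if they are disjoint and no edge joins them.

Whenever a root $r$ and an isometric path $P=v_0v_1\ldots v_n$ are given, we put $h_i=\dist{r}{v_i}$. Note that $\dist{v_i}{v_j}=|i-j|$. A \emph{diagonal} of $P$ is a set of the form
\[
\{v_i : h_i-i=c\}\qquad\text{or}\qquad\{v_i : h_i+i=c\},
\]
where $c$ is an integer. By the next observation, a variant of which is used in the algorithm of~\cite{CCFV}, it suffices to cover $P$ with few diagonals.

\begin{observation}\label{obs:diag}
Every diagonal of $P$ is contained in one isometric $r$-rooted path.
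\end{observation}

\begin{proof}
Let $D$ be a nonempty diagonal. Reversing $P$ if necessary, assume that $h_i-i$ is constant on $D$. Let $v_i$ and $v_j$ be the first and last vertices of $D$. A shortest path from $r$ to $v_i$, followed by $v_i\ldots v_j$, is a walk from $r$ to $v_j$ of length $h_i+j-i=h_j$. It is therefore an isometric path, and it contains $D$.
\end{proof}

Parts~\ref{it:3pc} and~\ref{it:outer} both rest on the absence of the following structure.

\begin{definition}
For $k\ge3$, a \emph{$k$-frame} consists of two anticomplete connected sets $A,B$ and three pairwise anticomplete induced paths, each with $k$ vertices and disjoint from $A\cup B$. On each of the three paths, the first vertex and no other has a neighbour in $A$, and the last vertex and no other has a neighbour in $B$.
\end{definition}

In other words, contracting $A$ and $B$ turns a $k$-frame into a theta whose paths have length $k+1$.

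\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent\textbf{Proof of Theorem~\ref{thm:main}\ref{it:hyp}:} Fix a root $r$ and an isometric path $P=v_0\ldots v_n$. The three distance sums of $r,v_i,v_0,v_n$ are $h_i+n$, $h_0+n-i$ and $h_n+i$. The first exceeds the other two by
\[
(h_i+i)-h_0\qquad\text{and}\qquad (h_i-i)+n-h_n,
\]
and both differences are nonnegative by the triangle inequality. By hyperbolicity, one of them lies in $\{0,1,\ldots,\lfloor2\delta\rfloor\}$. Fixing the value of either difference confines $v_i$ to one diagonal. Hence $2(\lfloor 2\delta\rfloor+1)\le4\delta+2$ diagonals cover $P$, and Observation~\ref{obs:diag} applies.\qed

\medskip
\noindent\textbf{We turn to parts~\ref{it:3pc} and~\ref{it:outer}.} The next lemma contains the whole metric argument. After it, we only have to check that the two classes have no frames.

\begin{lemma}\label{lem:main}
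If a connected graph $G$ has no $k$-frame, then $\sipco{G}\le 8k+20$.
\end{lemma}

\begin{proof}
Fix a root $r$ and an isometric path $P=v_0\ldots v_n$, and put $R=k+2$.

\begin{claim}\label{clm:balls}
There is a set $Z$ of at most two vertices of $P$ such that every path from $r$ to $P$ has a vertex within distance $R$ of a vertex of $Z$.
\end{claim}

\begin{proof}[Proof of the claim]
If $\dist{r}{P}\le k$, a vertex of $P$ nearest to $r$ suffices. Otherwise, delete all vertices at distance at most $k$ from $P$, and let $B$ be the vertex set of the component containing $r$. Call a path $x_1\ldots x_k$ of $G$ a \emph{leg} if $\dist{x_i}{P}=i$ for all $i$ and $x_k$ has a neighbour in $B$.

The distance to $P$ changes by at most one along an edge, so three pairwise anticomplete legs would form a $k$-frame with $V(P)$ and $B$. Thus a maximal family $\mathcal{L}$ of pairwise anticomplete legs has at most two members. For each leg $y_1\ldots y_k$ in $\mathcal{L}$, choose a neighbour $y_0$ of $y_1$ on $P$ and put it in $Z$.

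Now take a path from $r$ to $P$, and let $w$ be its first vertex outside $B$. Then $w$ has a neighbour in $B$ and $\dist{w}{P}=k$, so a shortest path from $P$ to $w$ gives a leg $x_1\ldots x_k$ with $x_k=w$. By maximality, this leg fails to be anticomplete to some leg $y_1\ldots y_k$ in $\mathcal{L}$, possibly itself. Say $\dist{x_i}{y_j}\le1$. Comparing distances to $P$ gives $j\le i+1$, and so
\[
\dist{w}{y_0}\le (k-i)+1+j\le k+2.\qedhere
\]
\end{proof}

Let $v_i$ be any vertex of $P$. By Claim~\ref{clm:balls}, a shortest path from $r$ to $v_i$ has a vertex $w$ within distance $R$ of some $v_p\in Z$. Therefore
\[
h_i\;\le\; h_p+|i-p|\;\le\;\bigl(\dist{r}{w}+R\bigr)+\bigl(R+\dist{w}{v_i}\bigr)\;=\;h_i+2R.
\]
So $h_i-|i-p|$ is one of the $2R+1$ integers $h_p-2R,\ldots,h_p$. Fixing $v_p$, this integer, and whether $i\ge p$ or $i<p$ confines $v_i$ to one diagonal. Hence $2\cdot(2R+1)\cdot2=8k+20$ diagonals cover $P$, and Observation~\ref{obs:diag} applies.
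\end{proof}

A \emph{tripod} is a graph formed by three paths of length at least $1$ whose first vertices either coincide or form a triangle. The paths are otherwise disjoint, and there are no further edges. The last vertices of the paths are the \emph{ends} of the tripod.

\begin{lemma}\label{lem:tripod}
Any three distinct vertices $m_1,m_2,m_3$ of degree one in a connected graph are the ends of an induced tripod.
\end{lemma}

\begin{proof}
Let $Q$ be a shortest path from $m_1$ to $m_2$. It avoids $m_3$, which has degree one. Let $S$ be a shortest path from $m_3$ to the set of vertices having a neighbour on $Q$, and let $z$ be its last vertex. Then $S$ is disjoint from $Q$, and $z$ is its only vertex with a neighbour on $Q$. Let $a$ and $b$ be the first and last neighbours of $z$ on $Q$, and delete the vertices of $Q$ strictly between them.

What remains of $Q$ induces, together with $S$, three paths to $m_1,m_2,m_3$. They start at $a$ if $a=b$, at the triangle $abz$ if $a$ and $b$ are adjacent, and at $z$ otherwise. Each starting vertex has at least two neighbours, so it is none of the $m_i$. Hence all three paths have length at least $1$.
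\end{proof}

\begin{lemma}\label{lem:3pc}
A ($t$-theta, $t$-pyramid, $t$-prism)-free graph has no $(t+2)$-frame.
\end{lemma}

\begin{proof}
Suppose that $A$, $B$ and the paths $x^i_1\ldots x^i_{t+2}$, $i\in\{1,2,3\}$, form a frame. The subgraph induced by $A$ and the six vertices $x^i_1,x^i_2$ is connected, and each $x^i_2$ has degree one in it. By Lemma~\ref{lem:tripod}, it contains an induced tripod with ends $x^1_2,x^2_2,x^3_2$. Likewise, the subgraph induced by $B$ and the six vertices $x^i_{t+1},x^i_{t+2}$ contains an induced tripod with ends $x^1_{t+1},x^2_{t+1},x^3_{t+1}$.

Join the two tripods by the three paths $x^i_2\ldots x^i_{t+1}$, which are single vertices when $t=1$. By the definition of a frame, the union is an induced subgraph. Each of its three paths has length at least $1+(t-1)+1=t+1$, so it is a $t$-theta, a $t$-pyramid or a $t$-prism.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}\ref{it:3pc}:} By Lemma~\ref{lem:3pc}, we may apply Lemma~\ref{lem:main} with $k=t+2$.\qed

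\medskip
For outerstring graphs we use the following classical fact.

\begin{proposition}[van Kampen~\cite{vanKampen}, Hanani~\cite{Hanani}]\label{prp:k33}
For every continuous map from $K_{3,3}$ to the plane, there are two edges with no common endpoint whose images intersect.
\end{proposition}

\begin{lemma}\label{lem:outer}
An outerstring graph has no $3$-frame.
\end{lemma}

\begin{proof}
Take a representation in the upper half-plane, and suppose that $A$, $B$ and the paths $u_im_iw_i$, $i\in\{1,2,3\}$, form a frame. Let $g_i$ be an endpoint of the curve of $m_i$ on the boundary line. Choose a point $a$ on a curve of $A$, a point $b$ on a curve of $B$, and a point $c$ below the line. The curves of a connected vertex set have a path-connected union. So we can draw $K_{3,3}$ with sides $\{a,b,c\}$ and $\{g_1,g_2,g_3\}$ by routing $ag_i$ within the curves of $A\cup\{u_i,m_i\}$, routing $bg_i$ within the curves of $B\cup\{w_i,m_i\}$, and drawing $cg_i$ straight.

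Let $i\ne j$. The sets $A\cup\{u_i,m_i\}$ and $B\cup\{w_j,m_j\}$ are anticomplete, so $ag_i$ misses $bg_j$. The segment $cg_j$ meets the upper half-plane only at $g_j$, which lies on the curve of $m_j$. Since $\{m_j\}$ is anticomplete to $A\cup B\cup\{u_i,m_i,w_i\}$, this segment misses both $ag_i$ and $bg_i$. This contradicts Proposition~\ref{prp:k33}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}\ref{it:outer}:} By Lemma~\ref{lem:outer}, we may apply Lemma~\ref{lem:main} with $k=3$.\qed

\section{Conclusion}\label{sec:conclu}

We have shown that (theta, pyramid, prism)-free graphs and outerstring graphs have small isometric path complexity for the same reason: two balls of radius $5$, centred on the path, meet every route from the root to that path. The bounds of Theorem~\ref{thm:main} also lower the guaranteed ratios of the approximation algorithm of~\cite{CDD} for \textsc{Isometric Path Cover} on all three classes.

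We do not expect $44$ to be optimal for either class, and it would be interesting to find the exact values. Lemma~\ref{lem:main} does not recover the theorem of~\cite{CF} on excluded fat fans, because such graphs may contain arbitrarily long frames. One may ask whether layering from the path shortens that proof as well.

\end{document}
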